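\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uf}{\underline{f}}
\newcommand{\Pf}{\mathcal{P}_{\uf}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A SHORT PROOF OF THE FORMAL MULTIPLICITY LEMMA}
\author{Claude}
\date{Autonomous unpublished manuscript}
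\maketitle

\begin{abstract}
Zorin's formal multiplicity lemma bounds the order of vanishing of a polynomial in given power series, algebraically dependent or not, under a condition on the ideals stable under a map of the polynomial ring. We give a short proof that uses only textbook algebra. It shows that the condition is needed for prime ideals only, in every characteristic. Two hypotheses of the original statement have to be amended, as we show by examples. The amended statement covers all derivations and all non-degenerate morphisms that satisfy the growth conditions.
\end{abstract}

\section{Introduction}

Let $\kk$ be an algebraically closed field of any characteristic, let $f_1,\dots,f_n\in\kk[[z]]$, and let $t$ be the transcendence degree of $\kk(z,f_1,\dots,f_n)$ over $\kk(z)$. A \emph{multiplicity estimate} is an upper bound for
\[
v(P)=\ord_{z=0}P(z,f_1(z),\dots,f_n(z)),
\]
valid whenever this number is finite, in terms of the degree $a$ of $P$ in $z$ and its degree $b$ in the other variables. In proofs of algebraic independence such bounds are what keeps the auxiliary function under control.

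There is an obvious limit to what can be proved. Solving linear equations for the coefficients of a polynomial in $z$ and in $t$ of the series, chosen algebraically independent over $\kk(z)$, one finds for all $a,b\geq0$ a polynomial $Q$ of degrees at most $(a,b)$ with
\begin{equation}\label{dirichlet}
(a+1)\binom{b+t}{t}-1\leq v(Q)<\infty .
\end{equation}
Lacunary series show that $v(P)$ may be far larger. One therefore assumes that the series satisfy a system of differential equations, or of functional equations such as those of Mahler's method.

For differential systems and $t=n$, Nesterenko~\cite{Ne} proved an upper bound matching~\eqref{dirichlet} under his \emph{$D$-property}, which says that invariant varieties have bounded contact with the solution. Dolgalev~\cite{Do} treated algebraically dependent solutions. Binyamini~\cite{Bi} found simpler proofs of these results for complex vector fields, working with analytic cycles and using an earlier multiplicity estimate at non-singular points. An archimedean counterpart of Nesterenko's theorem has recently been obtained by Binyamini and Salant~\cite{BS}. For Mahler's equations, estimates were given by Nishioka~\cite{Ni} and T\"opfer~\cite{To}.

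Zorin brought both kinds of systems under one statement, the \emph{formal multiplicity lemma}, first for $t=n$ in~\cite{Z1} and then in general in~\cite[Theorems~1.7 and~4.1]{Z2}. The system is encoded by a self-map $\phi$ of the bi-graded ring $\A=\kk[X_0',X_1'][X_0,\dots,X_n]$, and an ideal $I$ is \emph{$\phi$-stable} if $\phi(I)\subset I$. Put $\uf=(1,z,1,f_1,\dots,f_n)$, and let $\Pf$ be the ideal generated by the bi-homogeneous polynomials vanishing at $\uf$. A bi-homogeneous prime $\fq$ has two partial degrees, $\deg\fq$ and $h(\fq)$, and an order of contact $\ord_{\uf}\fq$ with $\uf$. These notions, and the constants $\mu,\nu_0,\nu_1$ governing the growth of degrees under $\phi$, are recalled in Section~\ref{s_framework}. Here is the result in its simplest form; the complete statement is Theorem~\ref{main}.

\begin{theorem}[Formal multiplicity lemma, simplified version]\label{simple}
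Let $\phi$ satisfy the growth conditions~\eqref{phideg} and~\eqref{phiord} and be correct on generators (Definition~\ref{d_correct}). If $z$ is algebraic over $\kk(f_1,\dots,f_n)$, take $\nu_1>0$. Suppose that there are $C_0,K_0>0$ such that every $\phi$-stable bi-homogeneous prime $\fq\supsetneq\Pf$ with $\ord_{\uf}\fq\geq C_0$ satisfies
\begin{equation}\label{property}
\ord_{\uf}\fq<K_0\bigl(\deg\fq+h(\fq)\bigr).
\end{equation}
Then there is $K>0$ such that every $P\in\A$ of bi-degree $(a,b)$ with $P(\uf)\neq0$ satisfies
\begin{equation}\label{estimate}
\ord_{z=0}P(\uf)\leq K\bigl((\mu+\nu_0)(a+1)+\nu_1b\bigr)\mu^{n-1}(b+1)^t .
\end{equation}
\end{theorem}

The conclusion is that of~\cite{Z2}. The hypothesis on stable ideals is weaker: there it concerns all equidimensional ideals with a bounded number of components, counted with their lengths, and here it concerns primes only.

There are two further differences, because the statement printed in~\cite{Z2} is false as it stands. First, $\phi$ is there an arbitrary set-theoretic map, and its assumed \emph{local correctness} does not relate its values on an ideal to its values on generators. Example~\ref{ex1} shows that this is not enough. The condition we use instead is a special case of what the original proof deduces from local correctness (Remark~\ref{r_compare}), and we verify it directly for derivations and non-degenerate morphisms (Lemma~\ref{l_examples}). Second, if $z$ is algebraic over $\kk(f_1,\dots,f_n)$, then~\eqref{estimate} never holds with $\nu_1=0$ (Example~\ref{ex2}). One is always free to enlarge $\nu_1$, so this amendment excludes no map.

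Let us describe the proof. If $v(P)$ is too large, a descent on Hilbert--Samuel multiplicities gives a curve $Z$ on the hypersurface $P=0$ that is very close to $\uf$. Let $L$ be, roughly, the least bi-degree of an equation of $Z$ outside $\Pf$. Counting zeros on $Z$ reveals a gap: among polynomials of bi-degree $O(L)$, those vanishing on $Z$ have much larger order at $\uf$ than all others. The map $\phi$ cannot carry a polynomial across this gap. By the pigeonhole principle, the equations of $Z$ of bi-degree $jL$ and those of bi-degree $MjL$ have a common minimal prime $\fq$, for some bounded $j$. The main point is now Lemma~\ref{l_equations}: \emph{any minimal prime of an ideal generated in bi-degree $L$ is itself generated in bi-degree $O(L)$, away from a hypersurface of bi-degree $O(L)$}. So $\fq$ is stable, and it violates~\eqref{property}.

The proof in~\cite{Z2} rests on Philippon's transference theorem~\cite{Ph}, on uniform upper and lower bounds for bi-projective Hilbert functions, and on the metric B\'ezout theorem of elimination theory. It bounds the lengths of the primary components in a tower of ideals, and iterates $\phi$ as many times as these bounds require. None of this is needed here. We use B\'ezout's theorem, the basic properties of Hilbert--Samuel multiplicities~\cite[\S14]{Ma}, and Wiebe's lemma on determinants.

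Several ideas are borrowed. The plan of passing from $P$ to a curve, to its least equation and to a stable ideal is Zorin's, with roots in Nesterenko's work, and Lemma~\ref{l_gap} condenses the arguments of~\cite[Theorem~3.6 and Proposition~4.4]{Z2}. Lemma~\ref{l_transfer} is a weak form of Philippon's theorem. We prove it by adapting the usual upper bound for Seshadri constants~\cite[\S5.1]{La} to a jet of $\uf$. Such constants occur in the multiplicity estimates of~\cite{NR}, and Binyamini~\cite{Bi} already measures contact by Hilbert--Samuel multiplicities. Lemma~\ref{l_equations} is close to the interpolation results of Chardin and Philippon~\cite{Ch,CP}. Its proof combines the duality of Scheja and Storch~\cite{SSt} with degree bounds for traces, a combination known from the effective Nullstellensatz~\cite{SSo}.

\section{Framework, definitions and preliminary results}\label{s_framework}

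\subsection{General setting}\label{ss_setting}

A \emph{form} is a bi-homogeneous element of $\A$, and $\deg Q$ is its total degree. Bi-degrees are compared coordinatewise. We write $v(Q)=\ord_{z=0}Q(\uf)$, which is infinite for $Q\in\Pf$. It suffices to prove~\eqref{estimate} for forms, since homogenizing with $X_0'$ and $X_0$ does not change $P(\uf)$. The \emph{rank} of an ideal is its codimension. The prime $\Pf$ has rank $n-t$ and defines a variety $Y\subset\PP^1\times\PP^n$ of dimension $t+1$.

We mostly work in the affine chart $X_0'=X_0=1$, with coordinate ring $R=\kk[x_0,\dots,x_n]$, where $x_0=z$. We put $f_0=z$ and $o=(f_0(0),\dots,f_n(0))$. For $L=(a,b)$, the forms of bi-degree $L$ are identified with the space $R(L)$ of polynomials of degree at most $a$ in $x_0$ and at most $b$ in $x_1,\dots,x_n$. Bi-homogeneous primes not containing $X_0'X_0$ are identified with primes of $R$.

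\paragraph{Degrees.} Let $W$ be an irreducible variety of dimension $s$, and let $L=(a,b)$ with $a,b\geq1$. The degree of $W$ in the embedding given by the forms of bi-degree $L$ is
\[
\deg_LW=s\,ab^{s-1}\deg W+b^s\,h(W).
\]
The non-negative integers $\deg W$ and $h(W)$, which we also attach to the ideal of $W$, are denoted $\deg_{(1,s-1)}W$ and $\deg_{(0,s)}W$ in~\cite{Z2}. One has $h(W)=0$ exactly when the projection of $W$ to $\PP^n$ has dimension less than $s$. If a form of bi-degree $mL$ cuts the divisor $\sum m_iW_i$ on $W$, B\'ezout's theorem gives
\begin{equation}\label{bezout}
\sum m_i\deg_LW_i=m\deg_LW .
\end{equation}
Cutting by one form at a time, we see that $\deg_LW\leq\deg_LY$ for every irreducible component $W$ of an intersection of $Y$ with hypersurfaces of bi-degree $L$.

\paragraph{Contact.} Extend $\ord=\ord_{z=0}$ to an algebraic closure $\Omega$ of $\kk((z))$. For $\alpha\in\Omega^{n+1}$ put
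\[
\ord(\uf,\alpha)=\max\Bigl(0,\ \min_{0\leq i\leq n}\ord(\alpha_i-f_i)\Bigr),
\]
and put $\ord(\uf,\alpha)=0$ for points outside the affine chart. This is the bi-projective order of contact used in~\cite{Z2}. Let $\ord_{\uf}\fq$ be its supremum over the zeros of $\fq$. If $\ord(\uf,\alpha)>0$, then
\begin{equation}\label{taylor}
\ord\bigl(Q(\alpha)-Q(\uf)\bigr)\geq\ord(\uf,\alpha)\qquad(Q\in R).
\end{equation}
Consequently,
\begin{equation}\label{member}
v(Q)\geq\ord_{\uf}\fq\quad\text{for every form }Q\in\fq .
\end{equation}

\paragraph{The map $\phi$.} We assume that $\phi:\A\to\A$ sends forms to forms, and that there are $\mu,\nu_0,\lambda>0$ and $\nu_1,K_\lambda\geq0$ such that, for every form $Q$ and all integers $a,b\geq1$,
\begin{align}
\operatorname{bideg}Q\leq(a,b)&\ \Longrightarrow\ \operatorname{bideg}\phi(Q)\leq(\nu_0a+\nu_1b,\ \mu b),\label{phideg}\\
v(Q)\geq K_\lambda&\ \Longrightarrow\ v(\phi(Q))\geq\lambda v(Q).\label{phiord}
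\end{align}
We may suppose that $\lambda\leq1$. As in Theorem~\ref{simple}, we take $\nu_1>0$ if $z$ is algebraic over $\kk(f_1,\dots,f_n)$, that is, if $h(Y)\neq0$. Unless stated otherwise, constants, including those implied by $\ll$ and $\asymp$, depend only on these data.

Put $\varepsilon=\nu_1/\nu_0$. To a form $Q$ of bi-degree $(a,b)$ we attach
\[
L_Q=(A,B)=\bigl(a+\lfloor\varepsilon b\rfloor+1,\ b+1\bigr),\qquad N(L_Q)=AB^t .
\]
Thus~\eqref{estimate} says that $v(P)/N(L_P)$ is bounded. Note that $\nu_1B\leq(\nu_0+\nu_1)A$. Since $h(Y)=0$ or $\nu_1>0$, this gives
\begin{equation}\label{degY}
\deg_{L_Q}Y\ll N(L_Q).
\end{equation}
It also gives, for a fixed integer $\sigma\geq\max(\mu,2\nu_0+\nu_1)$ and all integers $j\geq1$,
\begin{equation}\label{sigma}
\operatorname{bideg}G\leq jL_Q\ \Longrightarrow\ \operatorname{bideg}\phi(G)\leq\sigma jL_Q .
\end{equation}

\subsection{Correctness on generators}

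The following condition says that the stability of a prime can be tested on polynomials that generate it near $\uf$.

\begin{definition}\label{d_correct}
The map $\phi$ is \emph{correct on generators} if there is a constant $C_2\geq1$ with the following property. Let $\Pf\subsetneq\fq\subset\fp$ be bi-homogeneous primes, with $\fp$ of rank $n$. Let $V\subset\fq$ be a linear space of forms of one bi-degree which generates $\fq\A[1/H]$, where $H$ is a form such that
\begin{equation}\label{margin}
\ord_{\uf}\fp>C_2\bigl(v(H)+\deg H+1\bigr).
\end{equation}
If $\phi(V)$ and $\phi^2(V)$ lie in $\fq$, then $\phi(\fq)\subset\fq$.
\end{definition}

By~\eqref{member}, condition~\eqref{margin} implies $H\notin\fp$.

\begin{remark}\label{r_compare}
Local correctness enters~\cite{Z2} only through Lemma~2.30 of that paper, and every map for which the conclusion of that lemma holds near $\uf$ is correct on generators. Indeed, in the notation used there, the situation above gives $I(V,\fp)=\fq$ and $e_\phi(V,\fp)\geq2>1=m(\fq)$. The lemma then asserts that some stable ideal of the same rank as $\fq$ contains $\fq$, and such an ideal equals $\fq$. We have included $\phi^2(V)$ in the definition only for the sake of this comparison.
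\end{remark}

Call an endomorphism $\phi$ of the $\kk$-algebra $\A$ \emph{non-degenerate} if some form $G$ of bi-degree $(1,1)$ has $v(G)>0$ and $v(\phi(G))<\infty$. For the endomorphism induced by a rational map of $\PP^1\times\PP^n$, this says that the formulae for the map are defined at $\uf$ and do not send $\uf$ to the constant point $o$.

\begin{lemma}\label{l_examples}
Derivations, and non-degenerate endomorphisms satisfying~\eqref{phiord}, are correct on generators.
\end{lemma}

\begin{proof}
In the situation of Definition~\ref{d_correct}, let $Q\in\fq$, so that $H^kQ\in V\A$ for some $k$. For a derivation we get $H^k\phi(Q)\in\fq$, hence $\phi(Q)\in\fq$. For an endomorphism we get $\phi(H)^k\phi(Q)\in\fq$. By~\eqref{member} and~\eqref{margin}, it is then enough to prove that $v(\phi(H))\ll v(H)+\deg H+1$ and to take $C_2$ large.

Fix an integer $M>\max(K_\lambda,v(\phi(G))/\lambda)$. The existence of $\fp$ forces $t\geq1$, so by~\eqref{dirichlet} we can fix $l\geq1$ and $E\in R(l,l)$ with $2Ml\leq v(E)<\infty$. Put $j=2(v(H)+\deg H+v(E))$. Every order less than $Mj$ is attained by a product $E^qz^r$ with $r<v(E)$, and both degrees of this product are at most $j/2+v(E)\leq j-\deg H$. Some linear combination $U$ of these products therefore agrees with the power series $G(\uf)^j/H(\uf)$ modulo $z^{Mj}$. Homogenize $U$ so that $UH$ has bi-degree $(j,j)$. Then $v(UH-G^j)\geq Mj$, and~\eqref{phiord} gives
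\[
v\bigl(\phi(U)\phi(H)-\phi(G)^j\bigr)\geq\lambda Mj>v\bigl(\phi(G)^j\bigr).
\]
Hence $v(\phi(H))\leq j\,v(\phi(G))$, as required.
\end{proof}

The next two examples, both over $\mathbb C$, explain our amendments and are not used in the proof. In~\cite{Z2}, $\phi$ is called locally correct if $\phi(I)\subset\operatorname{eq}(I)$ implies $\phi(\operatorname{eq}(I))\subset\operatorname{eq}(I)$ whenever the associated primes of $I$ lie in a prime of rank $n$ close to $\uf$. Here $\operatorname{eq}(I)$ is the intersection of the primary components of least rank.

\begin{example}\label{ex1}
Let $n=1$ and $f_1=\sum_{j\geq1}z^{j!}$, so that $t=1$. For a form $Q$ of bi-degree $(a,b)$ with $Q(\uf)=\sum c_jz^j$, put
\[
\phi(Q)=X_0^b\sum_{j\leq a}c_j(X_1')^j(X_0')^{a-j},
\]
and extend $\phi$ linearly. Then~\eqref{phideg} and~\eqref{phiord} hold with all constants equal to~$1$. A prime of rank $1$ is principal, and a non-zero ideal whose associated primes lie in it is one of its powers. Thus $I=\operatorname{eq}(I)$, and $\phi$ is locally correct.

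A non-zero bi-homogeneous ideal contains a form $Q$ with $c_j\neq0$ for some $j>a$ (multiply by $X_1$ if necessary). If the ideal is stable, it also contains
\[
\phi\bigl((X_0')^{j-a}Q\bigr)-X_0'\,\phi\bigl((X_0')^{j-a-1}Q\bigr)=c_j(X_1')^jX_0^b .
\]
Its associated primes then have $\ord_{\uf}\fq\leq1$, by~\eqref{member}. So all hypotheses of~\cite[Theorem~4.1]{Z2} hold with $C_0=2$. Yet $x_1-\sum_{j\leq m}z^{j!}$ has bi-degree $(m!,1)$ and order $(m+1)!$, which contradicts~\eqref{estimate}.
\end{example}

\begin{example}\label{ex2}
If $z$ is algebraic over $\kk(f_1,\dots,f_n)$, then $t+1$ of the $f_i$ are algebraically independent over $\kk$. Linear algebra gives forms of bi-degree $(0,b)$ and of finite order $\gg b^{t+1}$, so~\eqref{estimate} fails for $\nu_1=0$. This does occur under the hypotheses of~\cite{Z2}. Take $(f_1,f_2)=(z,e^z)$ and $\phi=X_0'\partial_{X_1'}+X_0\partial_{X_1}+X_2\partial_{X_2}$. This derivation preserves bi-degrees and acts on $Q(\uf)$ as $d/dz$. By Taylor's formula, a stable bi-homogeneous ideal vanishing at $o$ lies in $\Pf$, so the condition on stable ideals is empty.
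\end{example}

\subsection{Equations of an isolated component}

We shall use Wiebe's lemma in the following form (see~\cite{Wi} or~\cite[\S2.3]{BH}). \emph{Let $y_1,\dots,y_d$ generate the maximal ideal of a regular local ring of dimension $d$, and let $g_i=\sum_lg_{il}y_l$, $1\leq i\leq d$, be a system of parameters. Then $\det(g_{il})\notin(g_1,\dots,g_d)$.}

\begin{lemma}\label{l_equations}
Put $d=n+1$, and let $L\geq(1,1)$. Let $\fq\neq0$ be a minimal prime of an ideal of $R$ generated by elements of $R(L)$. Then there are $g_1,\dots,g_r\in\fq$ and $H\notin\fq$, all in $R(8d^3L)$, such that $H\fq\subset(g_1,\dots,g_r)$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\fq$, let $s=d-r$, and let $\kappa$ be the fraction field of $R/\fq$.

\emph{Step 1: traces.} Let $U$ be a variable, and let $\Gamma\subset\kappa[U]$ be the graded $\kk$-algebra generated by the image of $R(L)U$. It is a domain of dimension $s+1$, and its part of degree $j$ is the image of $R(jL)U^j$. For generic $u_1,\dots,u_s\in R(L)$, the ring $\Gamma$ is finite over the polynomial ring $\Gamma_0=\kk[U,u_1U,\dots,u_sU]$. Moreover $\kappa$ is separable over $F=\kk(u_1,\dots,u_s)$, because the differentials of $x_0,\dots,x_n\in R(L)$ span the $s$-dimensional space of differentials of $\kappa/\kk$. Write $\Tr=\Tr_{\kappa/F}$ and $\kk[u]=\kk[u_1,\dots,u_s]\subset R$. Since $\Gamma_0$ is integrally closed, it contains the traces of the elements of $\Gamma$. Therefore
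\begin{equation}\label{trace}
Q\in R(jL)\ \Longrightarrow\ \Tr Q\in\kk[u]\text{ has degree at most $j$ in $u$}.
\end{equation}

\emph{Step 2: duality.} Let $g_1,\dots,g_r\in R(jL)$ be any system of parameters of $R_\fq$, and put $S=R/(g_1,\dots,g_r)$. Then $S_\fq$ is a finite-dimensional local $F$-algebra with residue field $\kappa$. Put $g_{r+i}=u_i$. Changing one variable at a time, write $g_i(x)-g_i(y)=\sum_lg_{il}(x,y)(x_l-y_l)$ with $g_{il}\in R(jL)\otimes R(jL)$. Then
\[
\Delta=\det(g_{il})=\sum_i\alpha_i(x)\beta_i(y),\qquad\alpha_i,\beta_i\in R(djL).
\]
By Cramer's rule, each $(x_l-y_l)\Delta$ lies in the ideal generated by the $g_i(x)-g_i(y)$. Hence
\begin{equation}\label{cramer}
Q(x)\Delta=Q(y)\Delta\quad\text{in }S\otimes_{\kk[u]}S,\qquad Q\in R .
\end{equation}
It follows that the image of the $F$-linear map
\[
\Theta:\Hom_F(S_\fq,F)\to S_\fq,\qquad\Theta(\ell)=\sum_i\alpha_i\,\ell(\beta_i),
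\]
is an ideal. We claim that $\Theta$ is surjective, and hence bijective. Otherwise its image lies in the maximal ideal, which means that $\Delta=0$ in $\kappa\otimes_FS_\fq$. Let $\xi\in\kappa^d$ be the image of $x$. The quotient of the regular local ring $\kappa[y]_{(y-\xi)}$ by the $d$ elements $g_i(y)-g_i(\xi)$ is a localization of $\kappa\otimes_FS_\fq$. So this quotient has finite length, and $\Delta(\xi,y)$ vanishes in it. This contradicts Wiebe's lemma and proves the claim. In particular, $R(djL)$ spans $S_\fq$ over $F$.

\emph{Step 3: generators.} Let $J$ be the ideal of $R_\fq$ generated by $\fq\cap R(4d^2L)$. We show that $J=\fq R_\fq$. If not, $\dim_FR_\fq/J\geq2\delta$, where $\delta=[\kappa:F]$. By hypothesis, $r$ generic elements of $\fq\cap R(L)$ form a system of parameters. Step~2 with $j=1$ thus provides elements $e_1,\dots,e_{2\delta}\in R(dL)$ that are $F$-linearly independent modulo $J$, and elements $b_1,\dots,b_\delta\in R(dL)$ forming a basis of $\kappa/F$. We seek $p_1,\dots,p_{2\delta}\in\kk[u]$, of degree at most $m=3d^2$ and not all zero, with
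\[
\sum_ip_i\Tr(e_ib_l)=0,\qquad l=1,\dots,\delta .
\]
By~\eqref{trace}, these are at most $\delta\binom{m+2d+s}{s}$ linear equations over $\kk$ in $2\delta\binom{m+s}{s}$ unknowns. The ratio of the binomial coefficients is at most $(1+2d/m)^d\leq e^{2/3}<2$, so a solution exists. The trace form being non-degenerate, $\sum p_ie_i$ belongs to $\fq\cap R((m+d)L)\subset J$. This contradicts the choice of the $e_i$.

\emph{Step 4: the multiplier.} Since $R_\fq$ is regular, Step~3 gives $g_1,\dots,g_r\in R(4d^2L)$ generating $\fq R_\fq$. Apply Step~2 to them. Now $S_\fq=\kappa$, and the polynomial $H=\sum_i\alpha_i\Tr(\beta_i)$ lies in $R(8d^3L)$ by~\eqref{trace}. Its image in $\kappa$ is $\Theta(\Tr)\neq0$, so $H\notin\fq$. For $Q\in\fq$, applying $1\otimes\Tr$ to~\eqref{cramer} gives $QH=\sum_i\alpha_i\Tr(Q\beta_i)=0$ in $S$.
\end{proof}

\section{A transference lemma}

Let $Z$ be an irreducible curve through $o$ on which $z$ is not constant. The $\kk(z)$-embeddings of $\kk(Z)$ in $\Omega$, each counted with the inseparable degree, give $\deg Z$ points $\alpha\in\Omega^{n+1}$. Below, $\sum_\alpha$ runs over those with $\ord(\uf,\alpha)>0$, and we put
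\[
\Ord_{\uf}Z=\sum_\alpha\ord(\uf,\alpha).
\]
These points come from the branches of $Z$ at $o$. A branch with normalized valuation $w$ accounts for $w(z)$ of them, and for each of these $w(Q)=w(z)\ord Q(\alpha)$. Counting zeros on the normalization of $Z$, we obtain Liouville's inequality
\begin{equation}\label{liouville}
\sum_\alpha\ord Q(\alpha)\leq\deg_LZ\qquad\text{if $Q\in R(L)$ does not vanish on $Z$}.
\end{equation}

\begin{definition}
Let $P\notin\Pf$ be a form and let $\gamma\geq1$. A curve $Z\subset Y$ as above is \emph{$\gamma$-close for $P$} if $P$ vanishes on $Z$ and $\Ord_{\uf}Z>\gamma\deg_{L_P}Z$.
\end{definition}

\begin{lemma}[Transference]\label{l_transfer}
Let $P\notin\Pf$ be a form and let $\gamma\geq1$. If $v(P)>(2\gamma)^{t+1}\deg_{L_P}Y$, then some curve is $\gamma$-close for $P$.
\end{lemma}

\begin{proof}
Put $L=L_P$, $T=v(P)$ and $\fa=\{Q\in R:v(Q)\geq T\}$. The ideal $\fa$ is generated by $z^T$ and the truncations of the $x_i-f_i$ modulo $z^T$, and its only zero is $o$. For an irreducible variety $W$ of dimension $s$ through $o$, with local ring $\OO=\OO_{W,o}$, let $e(W)$ be the multiplicity of $\fa\OO$. Thus $\dim_\kk\OO/\fa^l\OO$ is, for large $l$, a polynomial with leading term $e(W)l^s/s!$. Put $e(W)=0$ if $o\notin W$.

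Suppose that a form $G$ lies in $\fa^j\OO$ and cuts the divisor $\sum m_iW_i$ on $W$. The exact sequence
\[
\OO/\fa^{l-j}\OO\xrightarrow{\ G\ }\OO/\fa^l\OO\longrightarrow\OO/(G,\fa^l)\longrightarrow0
\]
shows that $\fa$ has multiplicity at least $j\,e(W)$ in $\OO/(G)$. By additivity~\cite[Theorem~14.7]{Ma}, this reads
\begin{equation}\label{cut}
\sum m_ie(W_i)\geq j\,e(W).
\end{equation}

Next we bound $e(Y)$ from below. Let $S=(R/\Pf)\otimes_{\kk[z]}\kk[[z]]$, and let $\fn\subset S$ be generated by the $x_i-f_i$. The ring $S[1/z]$ comes by extension of scalars from an affine domain of dimension $t$ over $\kk(z)$, so it has pure dimension $t$, and $\fn$ generates a maximal ideal in it. Hence the finite $\kk[[z]]$-module $S/\fn^j$ has rank at least $j^t/t!+O(j^{t-1})$. Since $\fa^{2j}S\subset(z^{Tj},\fn^j)$, the dimension of $R/(\Pf+\fa^{2j})=S/\fa^{2j}S$ is at least $Tj$ times this rank. Letting $j\to\infty$, we get
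\[
e(Y)\geq2^{-t-1}T>\gamma^{t+1}\deg_LY .
\]

We can therefore choose an irreducible $Z\subset Y$ of least dimension $s$ such that $e(Z)>\gamma^s\deg_LZ$. A point does not satisfy this inequality, so $s\geq1$. Suppose that $s\geq2$, and write $e(Z)=\beta^s\deg_LZ$ with $\beta>\gamma$. Choose a rational number $m/j>\beta$ so close to $\beta$ that $(j/m)\beta^s>\gamma^{s-1}$, and take $m,j$ large with this ratio. The image of $R(mL)$ in $\OO_{Z,o}$ has dimension $\sim m^s\deg_LZ/s!$, whereas $\fa^j\OO_{Z,o}$ has codimension $\sim(\beta j)^s\deg_LZ/s!$. So some $G\in R(mL)$ lies in $\fa^j\OO_{Z,o}$ without vanishing on $Z$. By~\eqref{bezout} and~\eqref{cut}, a component $W$ of its divisor has
\[
e(W)\geq(j/m)\beta^s\deg_LW>\gamma^{s-1}\deg_LW ,
\]
contrary to the choice of $Z$. Thus $Z$ is a curve.

Every element of $R(L)$ lying in $\fa\OO_{Z,o}$ vanishes on $Z$, for otherwise~\eqref{bezout} and~\eqref{cut} would give $e(Z)\leq\deg_LZ$. This applies to $P$. If $z$ vanished on $Z$, it would also apply to all $x_i-f_i(0)$, and $Z$ would be a point. So $z$ is not constant on $Z$. Finally, computing the multiplicity on the branches $w$ of $Z$ at $o$, we find
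\[
\gamma\deg_LZ<e(Z)=\sum_w\min_{Q\in\fa}w(Q)=\sum_\alpha\min\bigl(T,\ord(\uf,\alpha)\bigr)\leq\Ord_{\uf}Z .\qedhere
\]
\end{proof}

\begin{definition}\label{d_L}
Let $Z$ be $\gamma$-close for $P$, and let $\fp$ be its ideal. Among the forms in $\fp\setminus\Pf$, choose one, $P_0$, whose bi-degree $(\delta_0,\delta_1)$ minimizes
\[
\omega(a,b)=\nu_0(a+\varepsilon b)\deg Z+\mu b\,h(Z),
\]
and has the least $\delta_1$ subject to this. Put $L(Z)=L_{P_0}$. For an integer $\rho\geq1$, let $r_\rho(Z)$ be the rank of the ideal of $R_\fp$ generated by $\Pf$ and $\fp\cap R(\rho L(Z))$.
\end{definition}

The pair $(\delta_0,\delta_1)$ is that of~\cite[Definition~2.23]{Z2}. Put $\tau=\max_\alpha\ord(\uf,\alpha)$. By~\eqref{member}, the forms in $\fp$ have order at least $\tau$; in particular $\tau\leq v(P)<\infty$. The next lemma shows that the other forms of moderate degree have much smaller order.

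\begin{lemma}[Gap]\label{l_gap}
There is a constant $c_1\geq1$ such that the following holds whenever $Z$ is $\gamma$-close for $P$, with $\gamma\geq c_1$ and $L=L(Z)$.
\begin{enumerate}
\item[(a)] If $1\leq j\leq\gamma/c_1$ and $Q\in R(jL)\setminus\fp$, then $v(Q)<c_1j\tau/\gamma$.
\item[(b)] $N(L)\ll\tau/\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any form $Q$ of bi-degree $(a,b)$ we have $\deg_{L_Q}Z\asymp\omega(a,b)+\deg Z+h(Z)$. By the choice of $P_0$, it follows that $\deg_LZ\leq c_1\deg_{L_P}Z$ for a constant $c_1\geq1$.

(a) By~\eqref{taylor},
\[
\ord Q(\alpha)\geq\min\bigl(v(Q),\ord(\uf,\alpha)\bigr)\geq\min\bigl(v(Q)/\tau,1\bigr)\ord(\uf,\alpha).
\]
Summing over $\alpha$ and using~\eqref{liouville}, we get
\[
\min\bigl(v(Q)/\tau,1\bigr)\Ord_{\uf}Z\leq j\deg_LZ<(c_1j/\gamma)\Ord_{\uf}Z .
\]
As $c_1j/\gamma\leq1$, the assertion follows.

(b) We have $\delta_1\geq1$, since $z$ is not constant on $Z$. Put $a=\delta_0+\lfloor\varepsilon\delta_1/2\rfloor$ and $b=\lfloor\delta_1/2\rfloor$. Then $\omega(a,b)\leq\omega(\delta_0,\delta_1)$ and $b<\delta_1$, so the polynomial $Q$ of~\eqref{dirichlet} is not in $\fp$. Hence $zQ\in R(L)\setminus\fp$, and
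\[
v(zQ)\geq(a+1)\binom{b+t}{t}\geq\frac{N(L)}{2^{t+1}\,t!}.
\]
Now apply (a) with $j=1$.
\end{proof}

\section{Main result}

We keep the setting of Subsection~\ref{ss_setting}. For every sufficiently large $C$ and every form $P\notin\Pf$ with $v(P)>CN(L_P)$, fix a curve $Z_C(P)$ that is $\gamma$-close for $P$ with $\gamma\gg C^{1/(t+1)}$. This is possible by Lemma~\ref{l_transfer} and~\eqref{degY}, and any such choice will do. In particular one may use the cycles of~\cite{Z2}, whose closeness is the last displayed inequality in the proof of Theorem~3.1 there.

\begin{theorem}[Formal multiplicity lemma]\label{main}
Let $\phi$ be as in Subsection~\ref{ss_setting} and correct on generators. Let $n_1,\rho\geq1$ be integers, let $C_0,K_0>0$ and let $C_1\geq0$. Suppose that~\eqref{property} holds for every $\phi$-stable bi-homogeneous prime $\fq\supsetneq\Pf$ of rank at least $n_1$ with $\ord_{\uf}\fq\geq C_0$. Then there is $K>0$ such that~\eqref{estimate} holds for every form $P\notin\Pf$ satisfying
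\begin{equation}\label{rankcond}
r_\rho(Z_C(P))\geq n_1\quad\text{for all $C\geq C_1$ for which $Z_C(P)$ is defined}.
\end{equation}
\end{theorem}

\begin{remark}
The ideal defining $r_\rho(Z)$ contains $\Pf$ and $P_0$, so its rank is at least $n-t+1$. Condition~\eqref{rankcond} is therefore automatic for $n_1=n-t+1$, and we obtain Theorem~\ref{simple}.
\end{remark}

\begin{remark}
Theorem~\ref{main} contains~\cite[Theorem~4.1]{Z2} for every $n_1$, subject to the two amendments explained in the introduction. Our primes have $m(\fq)=1$, so they belong to the class $\mathcal K_{n_1}$ considered there, whatever the value of the bound $C_m\geq1$. The condition imposed there on $P$ is $i_0(Z)\geq n_1$ for $Z=Z_C(P)$. It implies that, for one of finitely many constants $\rho_i$, the ideal generated at $\fp$ by $\Pf$ and the forms in $\fp$ of bi-degree at most
\[
\rho_i\Bigl(\delta_0+\frac{\nu_1\delta_1}{\max(\mu,\nu_0)},\ \delta_1\Bigr)\leq\rho_iL(Z)
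\]
has rank at least $n_1$. This gives~\eqref{rankcond} for any $\rho\geq\max_i\rho_i$.
\end{remark}

The theorem follows at once from the next proposition.

\begin{proposition}\label{prop}
Let $\phi$ be correct on generators. For each integer $\rho\geq1$ there is $c\geq1$ with the following property. If $\gamma\geq c$ and $Z$ is $\gamma$-close for some $P$, then there is a $\phi$-stable bi-homogeneous prime $\fq\supsetneq\Pf$, vanishing on $Z$ and of rank at least $r_\rho(Z)$, such that
\[
\ord_{\uf}\fq\geq\frac{\gamma}{c}\bigl(\deg\fq+h(\fq)\bigr).
\]
\end{proposition}

\begin{proof}
Increasing $\rho$ cannot decrease $r_\rho(Z)$, so we may assume that $\Pf$ is generated by elements of $R(\rho,\rho)$. Constants may now depend on $\rho$ and $C_2$, and we assume throughout that $\gamma$ exceeds a sufficiently large constant. Let $\fp$, $L$ and $\tau$ be as in Lemma~\ref{l_gap}. Part~(b) of that lemma gives $\tau\gg\gamma$. Also $t\geq1$, because $Z\neq Y$.

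\emph{Choice of $\fq$.} Put $D=8(n+1)^3+1$ and $M=\sigma^2D$. The ideals of $R_\fp$ generated by $\fp\cap R(M^i\rho L)$, for $0\leq i\leq n+1$, have non-decreasing ranks between $r_\rho(Z)$ and $n$. So two consecutive ranks agree, say for the bi-degrees $jL$ and $MjL$, where $\rho\leq j\leq M^n\rho$. Choose a prime $\fq\subset\fp$ of this rank with
\begin{equation}\label{plateau}
\fp\cap R(MjL)\subset\fq .
\end{equation}
Then $\fq$ is a minimal prime of the ideal generated by $\fp\cap R(jL)$. It contains $\Pf$ and $P_0$, so $\fq\supsetneq\Pf$.

\emph{Stability.} Apply Lemma~\ref{l_equations} to $\fq$ and $jL$, and regard $g_1,\dots,g_r,H$ as forms of bi-degree $DjL$. Then $X_0'X_0$ divides $H$, so the linear span $V$ of the $g_i$ generates $\fq\A[1/H]$. Since $H\notin\fq$, we have $H\notin\fp$ by~\eqref{plateau}. Lemma~\ref{l_gap} now gives
\[
v(H)\ll\tau/\gamma,\qquad\deg H+1\ll N(L)\ll\tau/\gamma .
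\]
As $\ord_{\uf}\fp\geq\tau$, condition~\eqref{margin} holds.

Every $Q\in V$ has $v(Q)\geq\tau$. By~\eqref{phiord} and~\eqref{sigma}, the forms $\phi(Q)$ and $\phi^2(Q)$ have order at least $\lambda^2\tau$ and bi-degree at most $MjL$. Since $c_1Mj/\gamma\leq\lambda^2$, Lemma~\ref{l_gap}(a) places them in $\fp$, and then~\eqref{plateau} places them in $\fq$. Hence $\fq$ is $\phi$-stable.

\emph{Degree.} The variety $W$ of $\fq$ contains $Z$ and is a component of an intersection of $Y$ with hypersurfaces of bi-degree $jL$. By B\'ezout's theorem, \eqref{degY} and Lemma~\ref{l_gap}(b),
\[
\deg\fq+h(\fq)\leq\deg_{jL}W\leq\deg_{jL}Y\ll N(L)\ll\tau/\gamma\leq\gamma^{-1}\ord_{\uf}\fq .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c$ be given by Proposition~\ref{prop}. Fix $C\geq C_1$ so large that all the curves $Z_C(P)$ are $\gamma$-close with $\gamma=c\max(1,C_0,K_0)$. Suppose that $P$ satisfies~\eqref{rankcond} and $v(P)>CN(L_P)$. The proposition, applied to $Z_C(P)$, gives a stable prime $\fq\supsetneq\Pf$ of rank at least $n_1$ that violates~\eqref{property}. Moreover $\ord_{\uf}\fq\geq C_0$, since $\deg\fq+h(\fq)\geq1$. This contradicts the hypothesis. Hence $v(P)\leq CN(L_P)$, which is~\eqref{estimate}.
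\end{proof}

\section{Applications}

We record what the restriction to prime ideals gives for the two classical kinds of systems. In both cases $A_0,\dots,A_n\in R$ satisfy $A_0(\uf)\neq0$, and we regard them as forms of a common bi-degree. The polynomial $P\in R(a,b)$ is assumed not to vanish at $\uf$.

\subsubsection*{Functional equations of Mahler's type}

Let $p\in\kk(z)$ be non-zero, with $p(0)=0$, and suppose that $f_i(p(z))=A_i(\uf)/A_0(\uf)$ for $i=1,\dots,n$. Consider the rational map $\T=(p,A_1/A_0,\dots,A_n/A_0)$. In~\cite[Theorem~5.7]{Z2} one has to examine the varieties stable under any iterate $\T^N$ with $N\leq C_m$. In fact $N=1$ is enough.

\begin{theorem}
Suppose that~\eqref{property} holds, with a fixed $K_0$, for the ideal of every irreducible variety $W\subsetneq Y$ on which $\T$ is generically defined and satisfies $\overline{\T(W)}=W$. Then there is $K>0$ such that $v(P)\leq K(a+b+1)(b+1)^t$ for all $P$.
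\end{theorem}

\begin{proof}
Write $p=A_1'/A_0'$ with forms $A_0',A_1'\in\kk[X_0',X_1']$ of equal degree, and let $\phi$ be the endomorphism $X_i'\mapsto A_i'$, $X_i\mapsto A_i$. For a form $Q$, the series $\phi(Q)(\uf)$ is the product of $Q(\uf)\circ p$ and a non-zero power series. So~\eqref{phiord} holds, and $\phi$ is non-degenerate with $G=X_1'X_0$. Condition~\eqref{phideg} holds with some $\nu_1>0$.

The same formula shows that $\T$ maps $Y$ dominantly to itself. Thus $\T|_Y$ is defined and has finite fibres outside the zeros of some $E\notin\Pf$. Take $C_0>v(E)$. By~\eqref{member}, a stable prime $\fq\supsetneq\Pf$ with $\ord_{\uf}\fq\geq C_0$ does not contain $E$. Its variety $W$ therefore satisfies $\T(W)\subset W$ and $\dim\T(W)=\dim W$, so that $\overline{\T(W)}=W$. Now apply Lemma~\ref{l_examples} and Theorem~\ref{simple}.
\end{proof}

\subsubsection*{Algebraic differential equations}

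Suppose that $f_i'=A_i(\uf)/A_0(\uf)$ for $i=1,\dots,n$, and put $D=A_0\partial_z+\sum_{i=1}^nA_i\partial_{x_i}$. In positive characteristic, \cite[Theorem~5.11]{Z2} imposes a condition on all stable primary ideals. Here primes suffice in every characteristic.

\begin{theorem}
Suppose that~\eqref{property} holds, with a fixed $K_0$, for every $D$-stable prime $\fq\supsetneq\Pf$ of $R$. Then there is $K>0$ such that $v(P)\leq K(a+b+1)(b+1)^t$ for all $P$. If $z$ is transcendental over $\kk(f_1,\dots,f_n)$, the factor $a+b+1$ may be replaced by $a+1$.
\end{theorem}

\begin{proof}
The derivation $\phi=X_0'A_0\partial_{X_1'}+X_0\sum_{i=1}^nA_i\partial_{X_i}$ of $\A$ induces $D$ on $R$. It adds a fixed pair to bi-degrees, so~\eqref{phideg} holds with suitable $\mu,\nu_0$ and any $\nu_1\geq0$. It lowers orders by at most one, so~\eqref{phiord} holds with $\lambda=1/2$ and $K_\lambda=2$. Apply Lemma~\ref{l_examples} and Theorem~\ref{simple}, with $\nu_1=1$ for the first assertion and $\nu_1=0$ for the second.
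\end{proof}

\end{document}
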